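\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\lchi}{\underline{\chi}}
\DeclareMathOperator{\dist}{dist}

\title{Free Entropy in Several Variables\\ Is Not Displacement Concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of McCann \cite{McCann}, classical entropy is concave along Wasserstein geodesics, and the same holds for the free entropy of one variable. We ask whether this persists for laws of $d\ge2$ non-commuting variables with the Biane--Voiculescu distance, and prove that it does not. For both microstates and non-microstates free entropy, there are laws of finite entropy, arbitrarily close to the semicircular law, such that concavity fails by an arbitrarily large amount on every geodesic joining them to it. The proof rests on the exact solution of a free optimal transport problem. We then use the same family of laws to disprove the free HWI inequality for every $d\ge 2$.
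\end{abstract}

\textbf{\textit{Keywords---}}Free Probability, Free Entropy, Optimal Transport, Displacement Convexity, HWI Inequality

\section{Introduction}

Let $X$ and $Y$ be random vectors in $\mathbb{R}^d$, coupled so as to maximize their correlation. McCann \cite{McCann} proved that the entropy of $(1-t)X+tY$ is a concave function of $t\in[0,1]$. Otto and Villani \cite{OV} deduced from this the HWI inequality, which bounds relative entropy in terms of Wasserstein distance and Fisher information. We study both statements in free probability.

We work in tracial von Neumann algebras $(M,\tau)$. A \emph{tuple} is a $d$-tuple $V=(V_1,\dots,V_d)$ of bounded self-adjoint elements, and $\|V\|_2^2=\sum_j\tau(V_j^2)$. Its \emph{law} records the traces of all non-commutative polynomials in $V$. The letter $S$ denotes a standard semicircular tuple, whose entries are free, centered and of variance one. A \emph{coupling} of two laws is a pair of tuples $(X,Y)$ with these laws in a common algebra. Biane and Voiculescu \cite{BV} defined the distance $W$ between two laws as the minimum of $\|X-Y\|_2$ over all couplings. The optimal couplings are thus those of maximal correlation $\sum_j\tau(X_jY_j)$. We apply $W$, and other functions of laws, directly to tuples.

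\begin{definition}
A tuple $V$ is a $t$-intermediate point between $X$ and $Y$ if $W(X,V)=t\,W(X,Y)$ and $W(V,Y)=(1-t)\,W(X,Y)$.
\end{definition}

The laws of such points are exactly the laws of $(1-t)X+tY$ for optimal couplings $(X,Y)$. To see this, glue optimal couplings $(X,V)$ and $(V,Y)$ by a free product amalgamated over $W^*(V)$, and use the equality case of the triangle inequality in $L^2$.

Voiculescu introduced two free entropies. The microstates entropy $\chi$ of \cite{Voi2} is the normalized logarithmic volume of the set of $N\times N$ matrix tuples that approximate a law. It is defined with a $\limsup$ in $N$, and we write $\lchi$ for the version with a $\liminf$. The non-microstates entropy $\chi^*$ of \cite{Voi5} is defined through the free difference quotients $\partial_j$. The \emph{conjugate variables} of $V$, when they exist, are the elements $\xi_j\in L^2(W^*(V))$ such that
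\[
\tau(\xi_jP(V))=\tau\otimes\tau(\partial_jP(V))
\]
for all polynomials $P$. The free Fisher information is $\Phi^*(V)=\|\xi\|_2^2$, or $+\infty$ if they do not exist. With $S$ free from $V$,
\begin{equation}\label{eq:chistar}
\chi^*(V)=\frac d2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac d{1+s}-\Phi^*(V+\sqrt s\,S)\Big)\,ds .
\end{equation}
We use three facts from \cite{Voi5}:
\begin{itemize}
\item the Cram\'er--Rao inequality $\Phi^*(V)\|V\|_2^2\ge d^2$;
\item the scaling rule $\chi^*(\lambda V)=\chi^*(V)+d\log\lambda$ for $\lambda>0$;
\item for $r>0$, the tuple $V+rS$ has conjugate variables of operator norm at most $2/r$.
\end{itemize}
By \cite{BCG} we have $\lchi\le\chi\le\chi^*$, in the normalization where all three equal $\frac d2\log(2\pi e)$ at $S$. It was recently shown that $\chi$ and $\chi^*$ can differ even when both are finite \cite{OpenAI} (see also \cite{Jek3}), so each question below has to be asked for both.

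\begin{definition}
A function $F$ of laws is displacement concave if, for all $X,Y$ at which $F$ is finite and all $t\in(0,1)$, some $t$-intermediate point $V$ satisfies $F(V)\ge(1-t)F(X)+tF(Y)$.
\end{definition}

This is the weakest of the usual definitions, since $V$ may be chosen. For $d=1$ free entropy is minus the logarithmic energy, up to a constant. It is then displacement concave \cite{Blower}, and the HWI inequality holds \cite{LP}. For $d\ge2$ several related inequalities are known at the semicircular law. These include the logarithmic Sobolev inequality \cite{Voi5,BS}, Talagrand's inequality \cite{HU,Dab14}, and refinements involving Stein kernels \cite{FN,Cebron}. As far as we know, displacement concavity and the HWI inequality themselves have remained open for $\chi$ and $\chi^*$.

The closest earlier work is by Jekel. In \cite{Jek1} he bounds entropy from below along geodesics after replacing laws by model-theoretic types. In \cite{Jek2} he obtains geodesic concavity for a new entropy on a still richer space of types. For laws, he shows in \cite{Jek1} that random matrix models cannot always realize free entropy and Wasserstein distance simultaneously. Further differences between $W$ and the classical distance appear in \cite{GJNS}. These examples obstruct a proof by matrix approximation. We show that the inequalities themselves are false.

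The example comes from splitting a semicircular tuple into two diagonal blocks and shifting the blocks by $\pm\ep$. Our main estimate is that, in a semicircular tuple, the means of two diagonal blocks differ by at most a constant times the \emph{square} of the size of the off-diagonal part. An optimal coupling therefore gains nothing by mixing the blocks, and the block structure is present all along the geodesic. This forces the entropy to be low. That last principle goes back to Voiculescu \cite{Voi3} for $\chi$ and to Dabrowski \cite{Dab10} for $\chi^*$, and we use Dabrowski's estimates. The main estimate uses the averaging method of Powers \cite{Powers}.

Section 2 solves the transport problem and disproves displacement concavity. Section 3 treats the HWI inequality by a spectral perturbation argument. Section 4 lists some remaining questions, and the appendix derives the form of Dabrowski's inequality that we need. Throughout, $d\ge2$.

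\section{Free Entropy Along Geodesics}

\subsection{Main Result for Geodesics}

\begin{theorem}\label{thm:main}
Let $F$ be any function of laws with $\lchi\le F\le\chi^*$, and fix $t\in(0,1)$ and $R>0$. There is a tuple $Y$ with $F(Y)>-\infty$ and $W(S,Y)\le1/R$ such that every $t$-intermediate point $V$ between $S$ and $Y$ satisfies
\[
F(V)<(1-t)F(S)+tF(Y)-R .
\]
\end{theorem}

The theorem applies to $\chi$, to $\lchi$, to the versions of $\chi$ along ultrafilters, and to $\chi^*$. It also rules out concavity up to an error $\lambda t(1-t)W^2$, for any $\lambda$, even near the semicircular law.

We now fix the model. A \emph{symmetry} is a self-adjoint unitary. Let $D$ be a standard semicircular tuple, let $\mathbb{C}^2$ carry the uniform trace, and put
\[
B=W^*(D)\otimes\mathbb{C}^2,\qquad u=1\otimes(1,-1),\qquad M_0=B*W^*(S).
\]
Then $u$ is a symmetry of trace zero that commutes with $D$, and $\tau(uD_1)=\tau(uS_1)=0$. Define
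\begin{equation}\label{eq:model}
D^\ep=(D_1+\ep u,D_2,\dots,D_d),\qquad Y^{\ep,r}=D^\ep+rS .
\end{equation}
Note that $\|Y^{\ep,r}-D\|_2^2=\ep^2+dr^2$.

\begin{lemma}\label{lem:lower}
For $r>0$ we have $\lchi(Y^{\ep,r})\ge\chi(S)+d\log r$.
\end{lemma}

\begin{proof}
Take uniformly bounded semicircular microstates of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$, shift their first entries by $\ep$ and $-\ep$, and form the direct sum $D^{(N)}$. These tuples converge in law to $D^\ep$. Let $G$ be a tuple of independent GUE matrices. By asymptotic freeness \cite{Voi91}, $D^{(N)}+rG$ lies in any given microstate space for $Y^{\ep,r}$, with a large enough norm cutoff, with probability tending to one.

We may also require $\|G\|_2^2=d+o(1)$. On this shell the GUE density is constant up to a factor $e^{o(N^2)}$. Hence the admissible $G$ form a set of normalized logarithmic volume $\chi(S)+o(1)$. The map $G\mapsto D^{(N)}+rG$ adds $d\log r$ to this quantity.
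\end{proof}

\subsection{The Averaging Operator \texorpdfstring{$A_V$}{A\_V}}

Let $\sigma$ be the standard semicircle law and set $h(x)=\exp\big(2\pi i\,\sigma((-\infty,x])\big)$. The function $h$ is $2$-Lipschitz. If $x$ has law $\sigma$, then $h(x)$ is a Haar unitary that generates $W^*(x)$. The joint spectral theorem for left and right multiplication gives
\begin{equation}\label{eq:lip}
\|h(a)\zeta-\zeta h(b)\|_2\le2\|a\zeta-\zeta b\|_2
\end{equation}
for self-adjoint $a,b\in M$ and $\zeta\in L^2(M)$.

For a tuple $V$ in $M$, write $U_j=h(V_j)$ and define
\[
A_V(a)=\frac14\sum_{j=1}^2\big(U_jaU_j^*+U_j^*aU_j\big),\qquad P_k(V)=A_V^k(V_1).
\]
The operator $A_V$ is a self-adjoint contraction of $L^2(M)$. By \eqref{eq:lip} with $\zeta=1$,
\begin{equation}\label{eq:Alip}
\|(A_V-A_{V'})a\|_2\le4\|a\|\,\|V-V'\|_2\qquad(a\in M).
\end{equation}

If $X$ is standard semicircular, then $h(X_1),\dots,h(X_d)$ identify $W^*(X)$ with the free group factor $L(\mathbb{F}_d)$. The operator $A_X$ is then the simple random walk operator for the conjugation action of $\mathbb{F}_2$. On $\mathbb{F}_d\setminus\{e\}$ this action has cyclic stabilizers, so the associated representation is weakly contained in the regular one. On the coarse bimodule $L^2(W^*(X))\otimes L^2(W^*(X))$ it is a multiple of the regular representation. Kesten's theorem \cite{Kesten} therefore gives
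\begin{equation}\label{eq:kesten}
\|A_X\|\le\frac{\sqrt3}2\quad\text{on } L^2(W^*(X))\ominus\mathbb{C}\text{ and on the coarse bimodule.}
\end{equation}

Fix $\theta=7/8$ and $\rho=9/10$, so that $\sqrt3/2<\theta<\rho<1$. In this subsection and the next, $C$ denotes an absolute constant. The following estimate is of a kind familiar from \cite{Powers,Haagerup}.

\begin{lemma}\label{lem:decay}
If $X$ is standard semicircular, then $\|P_k(X)\|\le C\theta^k$ for all $k\ge 0$.
\end{lemma}

\begin{proof}
Represent $W^*(X_1,X_2)$ on $\ell^2(\mathbb{F}_2)$. Let $\mathcal G_n$ be the set of reduced words of length $n$ that do not end in $U_1^{\pm1}$. Since $X_1$ commutes with $U_1$, there are real coefficients $\alpha_g$ with
\[
P_k(X)=\sum_{n=0}^k\sum_{g\in\mathcal G_n}\alpha_g\,gX_1g^{-1}.
\]
The Fourier expansion of $X_1$ involves only nonzero powers of $U_1$. The elements $gX_1g^{-1}$ in this sum therefore have disjoint Fourier supports, and are orthonormal. By \eqref{eq:kesten}, $\sum\alpha_g^2\le(3/4)^k$.

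Let $q$ be the projection onto the span of the words that begin with $U_1^{\pm1}$. Then $(1-q)X_1(1-q)=0$, so $X_1=qX_1+(1-q)X_1q$. For fixed $n$, the projections $gqg^{-1}$ with $g\in\mathcal G_n$ are mutually orthogonal. Thus the operators $gqX_1g^{-1}$ have orthogonal ranges, and so do the adjoints of the operators $g(1-q)X_1qg^{-1}$. It follows that
\[
\Big\|\sum_{g\in\mathcal G_n}\alpha_g\,gX_1g^{-1}\Big\|\le2\|X_1\|\Big(\sum_{g\in\mathcal G_n}\alpha_g^2\Big)^{1/2}.
\]
Summing over $n$ gives $\|P_k(X)\|\le4\sqrt{k+1}\,(\sqrt3/2)^k\le C\theta^k$.
\end{proof}

We next show that the Lipschitz constant of $P_k$ on the set of semicircular tuples also decays. The ambient algebra is arbitrary, so $A_X$ need not have a spectral gap on $L^2(M)$. We deal with the part of the spectrum near $\pm1$ by solving a recursion backwards from infinity.

\begin{lemma}\label{lem:lipdecay}
If $X$ and $X'$ are standard semicircular tuples in the same algebra $M$, then
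\[
\|P_k(X')-P_k(X)\|_2\le C\rho^k\|X'-X\|_2\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
Put $\delta=\|X'-X\|_2$, $T=A_{X'}$ and $b_k=P_k(X')-P_k(X)$. Then
\[
b_{k+1}=Tb_k+f_k,\qquad f_k=(A_{X'}-A_X)P_k(X).
\]
We have $\|b_0\|_2\le\delta$. By Lemma \ref{lem:decay} and \eqref{eq:Alip},
\[
\|b_k\|_2\le C\theta^k,\qquad\|f_k\|_2\le C\theta^k\delta .
\]
Let $\Pi$ be the spectral projection of $T$ for $\{\lambda:|\lambda|>\rho\}$. On the range of $1-\Pi$ we iterate forwards:
\[
\|(1-\Pi)b_k\|_2\le\rho^k\delta+C\delta\sum_{i<k}\rho^{k-1-i}\theta^i\le C\rho^k\delta .
\]
On the range of $\Pi$, the operator $T$ has an inverse of norm at most $1/\rho$. For every $n$,
\[
\Pi b_k=T^{-n}\Pi b_{k+n}-\sum_{i<n}T^{-i-1}\Pi f_{k+i}.
\]
The first term has norm at most $C\rho^{-n}\theta^{k+n}$, which tends to zero as $n\to\infty$. Hence $\|\Pi b_k\|_2\le C\delta\sum_{i\ge0}\rho^{-i-1}\theta^{k+i}\le C\theta^k\delta$.
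\end{proof}

\subsection{Maximizing the Correlation}

\begin{proposition}\label{prop:quadratic}
There is an absolute constant $K\ge1$ with the following property. For every standard semicircular tuple $X$ and every symmetry $v$ in a common tracial von Neumann algebra,
\[
|\tau(vX_1)|\le K\|X-vXv\|_2^2 .
\]
\end{proposition}

\begin{proof}
Put $\delta=\|X-vXv\|_2$, $a_k=P_k(X)$ and $a_k^\pm=\frac12(a_k\pm va_kv)$. The tuple $vXv$ is standard semicircular and $va_kv=P_k(vXv)$. Lemmas \ref{lem:decay} and \ref{lem:lipdecay} therefore give
\[
\|a_k^+\|\le C\theta^k,\qquad\|a_k^-\|_2\le C\rho^k\delta .
\]
The difference $\tau(va_{k+1})-\tau(va_k)$ is the average of the four numbers $\tau((w-v)a_k)$, where $w=U^*vU$ and $U\in\{h(X_1)^{\pm1},h(X_2)^{\pm1}\}$. By \eqref{eq:lip}, $\|w-v\|_2=\|U-vUv\|_2\le2\delta$. Thus
\[
|\tau((w-v)a_k^-)|\le C\rho^k\delta^2 .
\]
Because $v$ and $w$ are both symmetries,
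\[
\tfrac12(w+vwv)-v=-\tfrac12\,v(w-v)^2 .
\]
Since $a_k^+$ commutes with $v$, this yields
\[
|\tau((w-v)a_k^+)|=\tfrac12\big|\tau\big(v(w-v)^2a_k^+\big)\big|\le C\theta^k\delta^2 .
\]
So $|\tau(va_{k+1})-\tau(va_k)|\le C\rho^k\delta^2$. Now sum over $k$, using $a_0=X_1$ and $a_k\to0$.
\end{proof}

Set $\ep_0=1/(32K)$.

\begin{proposition}\label{prop:coupling}
Let $0<\ep\le\ep_0$ and $r\ge0$. Let $X$ be a standard semicircular tuple in an algebra containing $M_0$, and suppose that $\|X-Y^{\ep,r}\|_2\le\|D-Y^{\ep,r}\|_2$. Then
\[
\|X-D\|_2^2\le8dr^2 .
\]
\end{proposition}

\begin{proof}
Since $\tau(uD_1)=\tau(uS_1)=0$, expanding the square gives
\[
\|X-Y^{\ep,r}\|_2^2=\|X-D-rS\|_2^2-2\ep\,\tau(uX_1)+\ep^2 .
\]
By hypothesis this is at most $\ep^2+dr^2$. As $u$ commutes with $D$, we have $\|X-uXu\|_2\le2\|X-D\|_2$. Proposition \ref{prop:quadratic} now shows that
\[
\|X-D-rS\|_2^2\le dr^2+8K\ep\|X-D\|_2^2 .
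\]
Consequently
\[
\|X-D\|_2^2\le2\|X-D-rS\|_2^2+2dr^2\le4dr^2+\tfrac12\|X-D\|_2^2 .\qedhere
\]
\end{proof}

The proposition applies to every optimal coupling $(X,Y)$ of the semicircular law with the law of $Y^{\ep,r}$. Indeed, in the amalgamated free product $W^*(X,Y)*_{W^*(Y)}M_0$ the tuple $Y$ is identified with $Y^{\ep,r}$, and $(D,Y^{\ep,r})$ is a competing coupling.

\subsection{Bounding the Entropy}

We write $\|[a,V]\|_2^2=\sum_j\|aV_j-V_ja\|_2^2$. Dabrowski's argument in \cite{Dab10} shows that if $\Phi^*(V)<\infty$, then
\begin{equation}\label{eq:dab}
(d-1)\|z-\tau(z)\|_2^2\le3\,\|z\|\,\Phi^*(V)^{1/2}\,\|[z,V]\|_2\qquad(z\in W^*(V)).
\end{equation}
A derivation is given in the appendix. From now on $c=1/2048$.

\begin{lemma}\label{lem:entropy}
Let $r,\eta\in(0,1]$, and let $V$ be a tuple with $\max_j\|V_j\|\le5$. Put $V^{(s)}=V+\sqrt s\,S'$, where $S'$ is a standard semicircular tuple free from $V$. Suppose that for each $s$ with $r^2\le s\le\eta^2$, the law of $V^{(s)}$ can be realized in an algebra containing a symmetry $v$ of trace zero such that
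\[
\dist\big(v,L^2(W^*(V^{(s)}))\big)\le\tfrac12,\qquad\|[v,V^{(s)}]\|_2^2\le64ds .
\]
Then $\chi^*(V)\le C_d-c\log(\eta/r)$, where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Fix such an $s$, and let $z$ be the conditional expectation of $v$ onto $W^*(V^{(s)})$. Then $\|z\|\le1$, $\tau(z)=0$ and $\|z\|_2^2\ge3/4$. The commutators $[z,V^{(s)}_j]$ are the conditional expectations of $[v,V^{(s)}_j]$, so $\|[z,V^{(s)}]\|_2^2\le64ds$. By \eqref{eq:dab},
\[
\Phi^*(V^{(s)})\ge\frac{(d-1)^2}{1024\,ds}\ge\frac cs .
\]
Insert this bound in \eqref{eq:chistar}. For the remaining $s\le1$ use $\Phi^*\ge0$. For $s\ge1$ use the Cram\'er--Rao bound $\Phi^*(V^{(s)})\ge d/(25+s)$. This gives the claim when $r\le\eta$. When $r>\eta$ it gives $\chi^*(V)\le C_d$, which is stronger.
\end{proof}

\begin{lemma}\label{lem:near}
Let $0<a\le1$. There is a constant $C(a,d)$ with the following property. If $0<r\le1$, and $V$ is a tuple in an algebra containing $B$ with $\max_j\|V_j\|\le5$ and $\|V-D^a\|_2\le3\sqrt d\,r$, then
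\[
\chi^*(V)\le C(a,d)+c\log r .
\]
\end{lemma}

\begin{proof}
We first show that $u\in W^*(D^a)$. Consider the self-adjoint operator $\zeta\mapsto\sum_j[D^a_j,[D^a_j,\zeta]]$ on $L^2(B)$. Since $u$ is central in $B$ and $W^*(D)$ is a factor, its kernel is spanned by $1$ and $u$. The operator preserves $L^2(W^*(D^a))$, and hence so does the projection onto its kernel. That projection sends $D_1+au$ to $au$.

Choose a polynomial $Q$ with $\|Q(D^a)-u\|_2\le1/4$. On tuples whose entries have norm at most $7$, the map $Q$ is Lipschitz for $\|\cdot\|_2$, with a constant that does not depend on the algebra. Take $S'$ free from $V$ and $B$. For $r^2\le s\le1$, the entries of $V^{(s)}$ have norm at most $7$, and
\[
\|V^{(s)}-D^a\|_2\le4\sqrt{ds}.
\]
So there is $\eta=\eta(a,d)\in(0,1]$ such that $\|Q(V^{(s)})-u\|_2\le1/2$ whenever $r^2\le s\le\eta^2$. As $u$ commutes with $D^a$, we also have $\|[u,V^{(s)}]\|_2\le8\sqrt{ds}$. Apply Lemma \ref{lem:entropy} with $v=u$.
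\end{proof}

\begin{proposition}\label{prop:geodesic}
Let $0<\ep\le\ep_0$ and $t,r\in(0,1]$. Every $t$-intermediate point $V$ between $S$ and $Y^{\ep,r}$ satisfies
\[
\chi^*(V)\le C(t\ep,d)+c\log r .
\]
\end{proposition}

\begin{proof}
We may take $V=(1-t)X+tY^{\ep,r}$ with $X$ as in Proposition \ref{prop:coupling}. Its entries have norm at most $5$. Moreover
\[
V-D^{t\ep}=(1-t)(X-D)+trS ,
\]
so $\|V-D^{t\ep}\|_2\le3\sqrt d\,r$. Lemma \ref{lem:near} applies with $a=t\ep$.
\end{proof}

The coefficient of $\log r$ here does not depend on $t$. Together with Lemma \ref{lem:lower}, this already contradicts concavity for $t<c/d$ and small $r$. An iteration reaches every $t$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the conclusion fails for some $F$, $t$ and $R$. Fix $n$ with $t^nd<c$, and fix $0<\ep\le\min(\ep_0,1/(2R))$. For all small $r>0$, the tuple $Y_{(0)}=Y^{\ep,r}$ satisfies $W(S,Y_{(0)})\le1/R$. By Lemma \ref{lem:lower}, $F(Y_{(0)})-F(S)\ge d\log r$.

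By our supposition, we can successively choose a $t$-intermediate point $Y_{(i+1)}$ between $S$ and $Y_{(i)}$ with
\[
F(Y_{(i+1)})-F(S)\ge t\big(F(Y_{(i)})-F(S)\big)-R .
\]
The choice can be repeated because each new point has finite $F$ and lies within $1/R$ of $S$. By the triangle inequality, $Y_{(n)}$ is a $t^n$-intermediate point between $S$ and $Y^{\ep,r}$. Proposition \ref{prop:geodesic} gives
\[
F(S)+t^nd\log r-\frac R{1-t}\le F(Y_{(n)})\le C(t^n\ep,d)+c\log r .
\]
Since $t^nd<c$, this is false for small $r$.
\end{proof}

\subsection{Examples and Consequences}

\subsubsection{An explicit geodesic}

Take $r=0$ in Proposition \ref{prop:coupling}. For $0<\ep\le\ep_0$ it shows that $(D,D^\ep)$ is the only optimal coupling of its two laws. Hence $W(S,D^\ep)=\ep$, and $t\mapsto D^{t\ep}$ is the only geodesic between them. This coupling is not given by a transport map from the semicircular law, because $u\notin W^*(D)$. Letting $r\to0$ in Lemma \ref{lem:near} shows that $\chi^*(D^{t\ep})=-\infty$ for all $t\in(0,1]$. Classically, by contrast, the entropy of $(1-t)X+tY$ is at least that of $X$ plus $d\log(1-t)$, whatever the law of $Y$.

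\subsubsection{Embeddable couplings}

One may restrict the definition of $W$ to Connes-embeddable couplings, which can change the distance \cite{GJNS}. This does not restore concavity. The coupling $(D,Y^{\ep,r})$ is embeddable, so Proposition \ref{prop:coupling} applies to any coupling $(X,Y^{\ep,r})$ that is optimal among embeddable ones. The bound of Proposition \ref{prop:geodesic} then holds for $(1-t)X+tY^{\ep,r}$.

\subsubsection{One variable}

Proposition \ref{prop:quadratic} is false for $d=1$, as one sees from $v=\operatorname{sgn}(X_1)$. Inequality \eqref{eq:dab} is also empty in that case. This is consistent with the positive results of \cite{Blower,LP}.

\section{The HWI Inequality}

For a tuple $V$ with conjugate variables $\xi$, define the entropy and Fisher information relative to the semicircular law by
\[
H(V)=\tfrac12\big(\|V\|_2^2-d\big)+\chi^*(S)-\chi^*(V),\qquad I(V)=\|\xi-V\|_2^2 .
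\]
The free HWI inequality is the statement that
\begin{equation}\label{eq:hwi}
H(V)\le W(V,S)\sqrt{I(V)}-\tfrac12W(V,S)^2 .
\end{equation}
Replacing $\chi^*$ by $\chi$ can only increase $H$, so \eqref{eq:hwi} is the weaker of the two versions.

\begin{theorem}\label{thm:hwi}
For every $R>0$ there are tuples $V_{(n)}$ with the following properties.
\begin{enumerate}
\item They converge in operator norm to a standard semicircular tuple.
\item Their conjugate variables are bounded in operator norm, uniformly in $n$.
\item $\chi^*(V_{(n)})\le-R$ for every $n$.
\end{enumerate}
In particular \eqref{eq:hwi} is false. So is every bound $H\le\Psi(W,I)$ in which $\Psi$ tends to zero as $W\to0$ with $I$ bounded.
\end{theorem}

In Section 2 we fixed $\ep$ and let $r\to0$. Here we fix $r$ and let $\ep\to0$, so the constant in Lemma \ref{lem:near} is of no use. We need to recover $u$ from $Y^{\ep,r}$ even when the shift is far smaller than the noise.

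\begin{lemma}\label{lem:visible}
There is $r_0=r_0(d)\in(0,1]$ such that, for all $0<\ep\le r_0$ and $0\le r\le r_0$,
\[
\dist\big(u,L^2(W^*(Y^{\ep,r}))\big)\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
For a tuple $V$ in $M_0$, let $\Delta_V\zeta=\sum_j[V_j,[V_j,\zeta]]$. This is a bounded positive operator on $L^2(M_0)$. By \eqref{eq:lip},
\[
\langle\Delta_V\zeta,\zeta\rangle\ge\frac14\sum_{j=1}^2\|[h(V_j),\zeta]\|_2^2=\langle(1-A_V)\zeta,\zeta\rangle .
\]
If $X$ is standard semicircular, it follows that $\Delta_X\ge1-\sqrt3/2>1/8$ on the two spaces in \eqref{eq:kesten}.

As a $W^*(D)$-bimodule, $L^2(M_0)$ is the direct sum of $L^2(W^*(D))$, $uL^2(W^*(D))$ and $L^2(M_0)\ominus L^2(B)$. By freeness, the last summand is a multiple of the coarse bimodule. So $\Delta_D$ has kernel spanned by $1$ and $u$, and the rest of its spectrum lies in $(1/8,\infty)$.

The operator $\Delta_{Y^{\ep,r}}$ is a polynomial in $(\ep,r)\in\mathbb{R}^2$. Let $\Pi_{\ep,r}$ be its spectral projection for $[0,1/16]$. Near the origin this projection is given by the integral of the resolvent over the circle $|\lambda|=1/16$, so it is real analytic in $(\ep,r)$. Hence so is
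\[
G(\ep,r)=\Pi_{\ep,r}\,Y^{\ep,r}_1\in L^2(M_0).
\]
The subspace $L^2(W^*(Y^{\ep,r}))$ reduces $\Delta_{Y^{\ep,r}}$, and therefore contains $G(\ep,r)$.

We compute $G$ on the two axes. When $\ep=0$, the tuple $Y^{0,r}$ is $\sqrt{1+r^2}$ times a standard semicircular tuple. Its first entry lies in $L^2(W^*(Y^{0,r}))\ominus\mathbb{C}$, where $\Delta_{Y^{0,r}}\ge1/8$. Thus $G(0,r)=0$. When $r=0$, the operators $\Delta_{D^\ep}$ and $\Delta_D$ agree on the reducing subspace $L^2(B)$. Thus $G(\ep,0)=\ep u$.

The analytic function $G(\ep,r)-\ep u$ therefore vanishes on both axes. Near the origin it is bounded in $L^2$ by a constant times $|\ep r|$. For $\ep\ne0$ the vector $G(\ep,r)/\ep$ lies in $L^2(W^*(Y^{\ep,r}))$, and its distance from $u$ is $O(|r|)$ uniformly in $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hwi}]
Let $0<\ep\le r_0$ and $0<r\le r_0/2$. If $S'$ is a standard semicircular tuple free from $M_0$, then $Y^{\ep,r}+\sqrt s\,S'$ has the law of $Y^{\ep,r'}$ with $r'=\sqrt{r^2+s}$. For $r^2\le s\le r_0^2/4$ we have $r'\le r_0$, so Lemma \ref{lem:visible} applies. Also
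\[
\|[u,Y^{\ep,r'}]\|_2^2\le4d(r^2+s)\le8ds .
\]
Lemma \ref{lem:entropy} gives
\[
\chi^*(Y^{\ep,r})\le C_d-c\log\frac{r_0}{2r},
\]
and the right side does not depend on $\ep$. Fix $r$ so that it is at most $-R$. Put $\ep_n=r_0/n$ and
\[
V_{(n)}=\frac{Y^{\ep_n,r}}{\sqrt{1+r^2}} .
\]
These tuples converge in norm to the standard semicircular tuple $(D+rS)/\sqrt{1+r^2}$. Their conjugate variables have norm at most $2\sqrt{1+r^2}/r$. By scaling, $\chi^*(V_{(n)})\le-R$.

Finally, $\|V_{(n)}\|_2^2\ge d$ and $\chi^*(S)>0$, so $H(V_{(n)})\ge R$. Meanwhile $W(V_{(n)},S)\to0$ and $I(V_{(n)})$ stays bounded.
\end{proof}

The tuple $V_{(n)}$ is obtained from $D^{\ep_n}$ by running the free Ornstein--Uhlenbeck flow for the fixed time $\frac12\log(1+r^2)$. Classically, the relative entropy after a fixed positive time is at most a constant times the square of the initial Wasserstein distance. Since $W(D^{\ep_n},S)\le\ep_n$, the free form of this smoothing estimate also fails for small times.

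\section{Open Questions}

Our examples violate concavity through a sharp drop in entropy near one end of a geodesic. We do not know whether $\chi^*$ can also fail to be concave on a compact subinterval of $(0,1)$. Nor do we know whether all intermediate points can have entropy far below that of both endpoints.

The conjugate variables in Theorem \ref{thm:hwi} are uniformly bounded, but we have no uniform control of their regularity as functions of $V_{(n)}$. It would be useful to find natural regularity conditions under which \eqref{eq:hwi} holds.

The constant $c$ is not sharp. A count of parameters for matrices with two invariant subspaces of equal dimension suggests that the coefficient of $\log r$ should be $(d-1)/2$ in both Lemma \ref{lem:lower} and Proposition \ref{prop:geodesic}. We have not proved this.

\appendix
\section{Dabrowski's Commutator Inequality}

We derive \eqref{eq:dab}, following \cite{Dab10}. Let $V$ have conjugate variables $\xi_j$, and put $T_j=(\mathrm{id}\otimes\tau)\partial_j$. All polynomials are evaluated at $V$. It is proved in \cite{Dab10} (see also \cite[Chapter 8]{MS}) that, for every polynomial $P$, the element $P\otimes1$ lies in the domain of $\partial_j^*$, and
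\begin{equation}\label{eq:dabest}
\|\partial_j^*(P\otimes1)\|_2\le\|\xi_j\|_2\|P\|,\qquad\|T_jP\|_2\le2\|\xi_j\|_2\|P\| .
\end{equation}

Write $\partial_jP=\sum_ka_{jk}\otimes b_{jk}$. The Leibniz rule gives
\[
T_j[P,V_j]=\sum_ka_{jk}\,\tau(b_{jk}V_j)-V_j\,T_jP+P-\tau(P).
\]
Telescoping on each monomial gives
\[
P\otimes1-1\otimes P=\sum_{j,k}\big(a_{jk}V_j\otimes b_{jk}-a_{jk}\otimes V_jb_{jk}\big).
\]
Apply $\mathrm{id}\otimes\tau$ to the second identity and substitute it into the sum over $j$ of the first. The result is
\[
(d-1)(P-\tau(P))=\sum_j\big(T_j[P,V_j]-[T_jP,V_j]\big).
\]
Taking the inner product with $P$, we obtain
\[
(d-1)\|P-\tau(P)\|_2^2=\sum_j\Big(\big\langle[P,V_j],\partial_j^*(P\otimes1)\big\rangle-\big\langle T_jP,[P,V_j]\big\rangle\Big).
\]
By \eqref{eq:dabest} and the Cauchy--Schwarz inequality, \eqref{eq:dab} holds for $z=P$. Kaplansky's density theorem extends it to all $z\in W^*(V)$.

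\end{document}
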